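# A short proof of Smith's subelliptic Fokker–Planck estimates

Claude

*Autonomous unpublished manuscript*

**Abstract.** H. F. Smith proved semiclassical derivative estimates for the Fokker–Planck equation with diffusion in the momentum variables only. They are uniform in time and hold in $L^p$ for all $1\le p\le\infty$. His proof constructs left and right parametrices of arbitrary order. We derive the full theorem from one commutator identity and one energy inequality. All orders of differentiation and all exponents $p$ are treated at once.

## 1. Introduction

### Setting and statement

On $\mathbb R^{2n}_{x,\xi}$ consider

$$
Q=\xi\cdot\partial_x+F(x)\cdot\partial_\xi+\sum_{j=1}^nD_j^2,\qquad D=\epsilon B^{\mathsf T}\partial_\xi,\qquad 0<\epsilon\le1 .
$$

Here $B$ is a real invertible $n\times n$ matrix, and $F:\mathbb R^n\to\mathbb R^n$ is smooth, with bounded derivatives of every order $\ge1$. The operator in Smith's paper [S] is the case

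$$
F=-\nabla V+\gamma\sum_j\operatorname{Im}(\bar\ell_j\nabla\ell_j),\qquad \epsilon=\sqrt{\gamma h/2},
$$

where $V$ is real with bounded derivatives of every order $\ge2$, and the $\ell_j(x)$ are complex-valued linear functions. The bounds on the derivatives of this $F$ are uniform in $\gamma\in(0,1]$.

For a multi-index $\mu=(\alpha,\beta)$ put

$$
\partial_\epsilon^\mu=(\epsilon\partial_\xi)^\alpha(\epsilon\partial_x)^\beta,\qquad |\mu|=|\alpha|+|\beta|,\qquad w(\mu)=|\alpha|+3|\beta| .
$$

We write $\|\cdot\|_p$ for the norm of $L^p(\mathbb R^{2n})$, and $s_+=\max(s,0)$.

**Theorem.** *Let $a(t)=e^{tQ}f$. For every multi-index $\mu$, integer $N\ge0$, exponent $1\le p\le\infty$ and time $t>0$,*

$$
\|\partial_\epsilon^\mu a(t)\|_p\le C\,\min(t,1)^{-\frac12(w(\mu)-3N)_+}\sum_{w(\kappa)\le3N,\ |\kappa|\le|\mu|}\|\partial_\epsilon^\kappa f\|_p \tag{1}
$$

*whenever the right side is finite. The constant $C$ depends only on $n$, $|\mu|$, and upper bounds for $\|B^{-1}\|$ and for $\|\partial^\beta F\|_\infty$, $1\le|\beta|\le|\mu|$.*

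Summing (1) over $w(\mu)\le3N$ gives

$$
\sup_{t\ge0}\sum_{w(\mu)\le3N}\|\partial_\epsilon^\mu a(t)\|_p\le C_N\sum_{w(\mu)\le3N}\|\partial_\epsilon^\mu f\|_p . \tag{2}
$$

The case $N=0$ gives, for every integer $m\ge 0$ and every $T>0$,

$$
\sup_{t\ge T}\sum_{w(\mu)\le m}\|\partial_\epsilon^\mu a(t)\|_p\le C_m\min(T,1)^{-m/2}\|f\|_p . \tag{3}
$$

Since $|\mu|\le N$ implies $w(\mu)\le 3N$, we also get

$$
\sup_{t\ge0}\sum_{|\mu|\le N}\|\partial_\epsilon^\mu a(t)\|_p\le C_N\sum_{|\mu|\le N}\|\partial_\epsilon^\mu f\|_p . \tag{4}
$$

Estimates (2) and (3) are Smith's main theorem [S, Theorem 6.1], including the rate as $T\to0$ and the uniformity in $\epsilon$, $\gamma$ and $p$. Estimate (4) is the form of the main result stated in [S, §1.3].

### Previous work

Smith's theorem extends estimates of Galkowski–Zworski [GZ] and Li [L], who assumed diffusion in both $x$ and $\xi$. To my knowledge, his is the only previous proof of the full statement. It approximates $\partial_t-Q$ in flow coordinates by an operator on a nilpotent Lie group. It then builds left and right parametrices by heat kernel iteration and establishes their mapping properties.

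Several methods give short-time smoothing for closely related kinetic equations:

- Hérau [H] and Villani [V] use Lyapunov functionals in $L^2$, and Zhang [Z] extends this to derivatives of all orders.
- Guillin and Wang [GW] obtain first-order gradient estimates by coupling and Girsanov's theorem.
- Alphonse, Bouclet and Léautaud [ABL] prove short-time bounds of the type (3) for the operator with friction and $1<p<\infty$. They use a Fourier integral parametrix with complex phase.

### What is new

The contribution is the proof, which has three steps.

1. A system with scalar part $\partial_t-Q$, coupled only through first-order $\xi$-derivatives, satisfies an elementary energy inequality in every $L^p$, including $L^1$ and $L^\infty$.
2. For any curves $q(t)$ in $\mathbb R^n$, the iterated derivatives of a solution along the fields $q\cdot\partial_x-\dot q\cdot\partial_\xi$ solve such a system.
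3. Four explicit polynomial curves then give (1).

No fundamental solution, parametrix, hypoellipticity theorem or interpolation is used, and no result of [S]. The mixed estimate (1), and the fact that $k$ derivatives of the solution require bounds on only $k$ derivatives of $F$, are by-products.

The ingredients have precedents. Fields of this type, with $q$ a power of $t$, were used by Chen, Li and Xu [CLX] in $L^2$ estimates for the Boltzmann equation. Our cubic curves play the role of the controls in [GW]. Step 1 is a computation in the spirit of Kato's inequality [K]; see [ALP] for $L^p$ estimates for nondegenerate systems with first-order coupling. The counting of weights in multiples of three in §4 also appears in [S, §5].

### Conventions

Put $L=\partial_t-Q$. Since $Q$ is real, we may assume $f$ is real. In §§2–4 we take $f$ in the Schwartz space $\mathcal S$, as in [S]. Then $a\in C^1([0,\infty);\mathcal S)$ and $La=0$. This standard fact, and the passage to general $f$, are verified in §5. Vectors carry the Euclidean norm and matrices the operator norm.

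## 2. An energy inequality

**Lemma 1.** *Let $U\in C^1([0,T];\mathcal S(\mathbb R^{2n};\mathbb R^m))$ solve*

$$
LU=\sum_{j=1}^nA_j(t,x)\,D_jU,
$$

*where the $A_j$ are continuous real $m\times m$ matrices, independent of $\xi$, with $\sum_j\|A_j\|^2\le M^2$. Then*

$$
\|U(T)\|_p\le e^{M^2T/4}\,\|U(0)\|_p,\qquad 1\le p\le\infty .
$$

*Proof.* It suffices to treat $p<\infty$ and then let $p\to\infty$. Fix $0<\delta\le1$. Append to $U$ the constant component $\delta$, and to each $A_j$ a zero row and column. The system still holds. Write the enlarged vector in polar form:

$$
(U,\delta)=r\omega,\qquad r=(|U|^2+\delta^2)^{1/2},\qquad|\omega|=1 .
$$

The first derivatives of $\omega$ are orthogonal to $\omega$, and $\omega\cdot D_j^2\omega=-|D_j\omega|^2$. So the scalar product of the system with $\omega$ is

$$
Lr=\sum_j\Big((\omega\cdot A_j\omega)\,D_jr+r\,\omega\cdot A_jD_j\omega-r|D_j\omega|^2\Big). \tag{5}
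$$

Multiply (5) by $r^{p-1}$ and integrate over $\mathbb R^{2n}$. For the left side, use

$$
r^{p-1}Lr=\tfrac1pL(r^p-\delta^p)+(p-1)r^{p-2}|Dr|^2\ \ge\ \tfrac1pL(r^p-\delta^p).
$$

Here $r^p-\delta^p\in\mathcal S$, and $\int Qg=0$ for every $g\in\mathcal S$. In the first term on the right of (5), integrate by parts in $\xi$. Since $\omega\cdot A_j\omega$ decays rapidly and $A_j$ is independent of $\xi$,

$$
\int(\omega\cdot A_j\omega)\,r^{p-1}D_jr=-\frac1p\int r^p\,(A_j\omega+A_j^{\mathsf T}\omega)\cdot D_j\omega .
$$

Therefore

$$
\frac1p\frac d{dt}\int(r^p-\delta^p)\le\sum_j\int r^p\big(v_j\cdot D_j\omega-|D_j\omega|^2\big),
\qquad v_j=\Big(1-\frac1p\Big)A_j^{\mathsf T}\omega-\frac1pA_j\omega .
$$

The last row and column of $A_j$ vanish, so $|v_j|\le\|A_j\|\,|U|/r$. Using $v\cdot y-|y|^2\le|v|^2/4$, we obtain

$$
\frac d{dt}\int(r^p-\delta^p)\le\frac{pM^2}4\int r^{p-2}|U|^2 .
$$

Integrate in time and let $\delta\to0$. Both integrands tend to $|U|^p$. Both lie between $0$ and $p\,r^{p-1}|U|$, and $r$ is bounded uniformly in $\delta$. Dominated convergence gives

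$$
\|U(t)\|_p^p\le\|U(0)\|_p^p+\frac{pM^2}4\int_0^t\|U(s)\|_p^p\,ds,
$$

and Gronwall's inequality finishes the proof. ∎

Taking $U=a$ and $A_j=0$ gives

$$
\|a(t)\|_p\le\|f\|_p,\qquad t\ge0. \tag{6}
$$

## 3. Commuting vector fields

To a smooth curve $q:[0,T]\to\mathbb R^n$ associate the vector field

$$
Z_q=\epsilon\big(q(t)\cdot\partial_x-\dot q(t)\cdot\partial_\xi\big).
$$

These fields commute with each other and with the $D_j$. Also

$$
[Z_q,\partial_t]=-\epsilon\dot q\cdot\partial_x+\epsilon\ddot q\cdot\partial_\xi,\qquad
[Z_q,\xi\cdot\partial_x]=-\epsilon\dot q\cdot\partial_x,
$$

and, for any smooth $\mathbb R^n$-valued function $\theta(t,x)$,

$$
[Z_q,\theta\cdot\partial_\xi]=\epsilon\big((q\cdot\partial_x)\theta\big)\cdot\partial_\xi . \tag{7}
$$

In the commutator with $L$ the terms $\dot q\cdot\partial_x$ cancel, and only a $\xi$-derivative remains:

$$
[Z_q,L]=\big(\ddot q-(q\cdot\partial_x)F\big)\cdot\epsilon\partial_\xi . \tag{8}
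$$

**Lemma 2.** *Let $0<T\le1$, and let $q_1,\dots,q_k$ be smooth curves with $|q_i|\le1$ and $|\ddot q_i|\le6T^{-1/2}$ on $[0,T]$. For $I\subset\{1,\dots,k\}$ put $Z_I=\prod_{i\in I}Z_{q_i}$, with $Z_\emptyset=1$. Then for $1\le p\le\infty$,*

$$
\|(Z_{q_1}\cdots Z_{q_k}a)(T)\|_p\le C\sum_I\|(Z_Ia)(0)\|_p .
$$

*The constant depends only on $n$, $k$, and upper bounds for $\|B^{-1}\|$ and for $\|\partial^\beta F\|_\infty$, $1\le|\beta|\le k$.*

*Proof.* Let $J\ne\emptyset$. By (8) and (7), commuting $L$ successively with the fields $Z_{q_i}$, $i\in J$, gives $\theta_J(t,x)\cdot\epsilon\partial_\xi$, where

$$
\theta_{\{i\}}=\ddot q_i-(q_i\cdot\partial_x)F,\qquad
\theta_J=-\epsilon^{|J|-1}\Big(\prod_{i\in J}q_i\cdot\partial_x\Big)F\quad\text{if }|J|\ge2 .
$$

In all cases $|\theta_J|\le CT^{-1/2}$. Leibniz's rule gives

$$
0=Z_ILa=L(Z_Ia)+\sum_{\emptyset\ne J\subset I}\theta_J\cdot\epsilon\partial_\xi\,(Z_{I\setminus J}\,a).
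$$

Since $\epsilon\partial_\xi=(B^{\mathsf T})^{-1}D$, the vector $U=(Z_Ia)_{I\subset\{1,\dots,k\}}$ solves a system as in Lemma 1 with $M\le CT^{-1/2}$. Hence $M^2T\le C^2$, and Lemma 1 gives the claim. ∎

## 4. Proof of the theorem

**Choice of curves.** Fix $0<T\le1$ and put

$$
X=\epsilon\partial_x,\qquad Y=\epsilon(\partial_\xi-T\partial_x),\qquad\Gamma^{(\alpha,\beta)}=Y^\alpha X^\beta .
$$

Let $s=t/T$, and let $e_j$ be the $j$th coordinate vector. The following curves satisfy the hypotheses of Lemma 2.

| $q(t)$ | $Z_q$ at $t=0$ | $Z_q$ at $t=T$ |
|---|---|---|
| $e_j$ | $\epsilon\partial_{x_j}$ | $X_j$ |
| $-t\,e_j$ | $\epsilon\partial_{\xi_j}$ | $Y_j$ |
| $T^{3/2}(3s^2-2s^3)\,e_j$ | $0$ | $T^{3/2}X_j$ |
| $T^{3/2}(s^3-2s^2)\,e_j$ | $0$ | $T^{1/2}Y_j$ |

Thus each derivative at time $T$ costs either a derivative of the data or a power of $T$, and we may choose which.

Precisely, let $\nu\le\lambda$ be multi-indices. Use the first two rows for the factors of $\Gamma^\nu$, and the last two rows for the factors of $\Gamma^{\lambda-\nu}$. At $t=T$ the product of all these fields is $T^{(w(\lambda)-w(\nu))/2}\,\Gamma^\lambda$. At $t=0$ each subproduct is either zero or $\partial_\epsilon^\kappa$ with $\kappa\le\nu$. Lemma 2 gives

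$$
\|\Gamma^\lambda a(T)\|_p\le C\,T^{-\frac12(w(\lambda)-w(\nu))}\sum_{\kappa\le\nu}\|\partial_\epsilon^\kappa f\|_p . \tag{9}
$$

**Counting weights.** For every $\lambda$ there is $\nu\le\lambda$ with $w(\nu)=\min(w(\lambda),3N)$. If $w(\lambda)\le3N$, take $\nu=\lambda$. Otherwise select as many $X$-factors of $\Gamma^\lambda$ as possible, up to $N$ of them. Then add $Y$-factors, each of weight one, until the weight is $3N$. With this $\nu$, (9) yields

$$
\|\Gamma^\lambda a(T)\|_p\le C\,T^{-\frac12(w(\lambda)-3N)_+}\sum_{w(\kappa)\le3N,\ |\kappa|\le|\lambda|}\|\partial_\epsilon^\kappa f\|_p . \tag{10}
$$

Now expand $\partial_\epsilon^\mu=(Y+TX)^\alpha X^\beta$. This is a sum of $2^{|\alpha|}$ terms $T^l\Gamma^\lambda$ with $l\ge0$, $|\lambda|=|\mu|$ and $w(\lambda)=w(\mu)+2l$. Since

$$
l-\tfrac12\big(w(\mu)+2l-3N\big)_+\ \ge\ -\tfrac12\big(w(\mu)-3N\big)_+ ,
$$

estimate (10) proves (1) at every time $t=T\le1$.

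**Large times.** For $t>1$, apply the case $T=1$, $N=0$ to the data $a(t-1)$, and use (6):

$$
\|\partial_\epsilon^\mu a(t)\|_p\le C\|a(t-1)\|_p\le C\|f\|_p .
$$

This proves the theorem for Schwartz data. ∎

## 5. The semigroup and general data

For completeness we verify the standard facts mentioned in the conventions. None of them involves smoothing.

**The semigroup preserves $\mathcal S$.** Let $b(x,\xi)=(\xi,F(x))$ and $\eta_t=(0,\sqrt2\,\epsilon BW_t)$, where $W$ is a Brownian motion in $\mathbb R^n$. The semigroup is given by the Langevin equation:

$$
e^{tQ}f=\mathbb E\,[f\circ\Phi_t],\qquad\Phi_t(z)=z+\int_0^tb(\Phi_s(z))\,ds+\eta_t .
$$

For each Brownian path, $y=\Phi_t(z)-\eta_t$ solves the ordinary differential equation $\dot y=b(y+\eta_t)$. This vector field is divergence free, so $\Phi_t$ is a volume-preserving diffeomorphism. Hence $e^{tQ}$ is well defined and contractive on every $L^p$.

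The derivatives of $b$ are bounded, so Gronwall's inequality gives, for $0\le t\le T$,

$$
|\partial_z^\mu\Phi_t(z)|\le C_{\mu,T}\quad(\mu\ne0),\qquad
1+|z|\le C_T\Big(1+\sup_{s\le T}|\eta_s|\Big)\big(1+|\Phi_t(z)|\big),
$$

with nonrandom constants. All moments of $\sup_{s\le T}|\eta_s|$ are finite. By the chain rule, $e^{tQ}f$ is therefore bounded in $\mathcal S$ on $[0,T]$ whenever $f\in\mathcal S$.

Itô's formula gives $e^{tQ}f=f+\int_0^te^{sQ}Qf\,ds$. Since $Qf\in\mathcal S$, the map $t\mapsto e^{tQ}f$ is continuous into $\mathcal S$. The same holds with $Qf$ in place of $f$, so the map is $C^1$. Differentiating the Markov identity $a(t+s)=e^{sQ}a(t)$ at $s=0$ gives $La=0$. By Lemma 1, $a$ is the only solution in $C^1([0,\infty);\mathcal S)$ with data $f$.

**General data.** Suppose the right side of (1) is finite. The set of indices $\kappa$ occurring there is closed under decreasing $\kappa$. Mollifying $f$ and cutting off on expanding balls therefore gives $f_i\in C_c^\infty$ with the following properties.

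If $p<\infty$, then $\partial_\epsilon^\kappa f_i\to\partial_\epsilon^\kappa f$ in $L^p$ for each such $\kappa$. Thus $e^{tQ}f_i\to e^{tQ}f$ in $L^p$, and $\partial_\epsilon^\mu e^{tQ}f_i$ is Cauchy in $L^p$ by (1).

If $p=\infty$, then $f_i\to f$ boundedly almost everywhere, and $\limsup_i\|\partial_\epsilon^\kappa f_i\|_\infty\le\|\partial_\epsilon^\kappa f\|_\infty$. Since $\Phi_t$ preserves null sets, dominated convergence shows that $e^{tQ}f_i\to e^{tQ}f$ as distributions.

In both cases (1) passes to the limit with the same constant.

## 6. Remark on Lindblad evolution

Smith's classical–quantum correspondence results [S, Theorems 1.2 and 1.3] use his main theorem only through the symbol bounds

$$
\sup_{t\ge0}\sum_{|\mu|\le N}\|(h^\rho\partial)^\mu a(t)\|_p\le C_N\sum_{|\mu|\le N}\|(h^\rho\partial)^\mu f\|_p,\qquad p=1,2,
$$

in regimes where $\sigma=h^\rho/\epsilon$ is bounded. These follow from (1) with $N\ge|\mu|$, which after multiplication by $\sigma^{|\mu|}$ reads

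$$
\|(h^\rho\partial)^\mu a(t)\|_p\le C\sum_{|\kappa|\le|\mu|}\sigma^{|\mu|-|\kappa|}\,\|(h^\rho\partial)^\kappa f\|_p .
$$

The short deduction in [S, §7], which uses Duhamel's formula and results of [GZ] and [L], then applies unchanged.
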